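# The exact number of massless fermions on string-wall composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** A global string with domain walls attached is a chiral superconductor if it traps a charged massless fermion. Such fermions have been constructed analytically on curl-free backgrounds, and only numerically on axion string-wall composites. We determine their exact number on every straight composite with massive vacua. We first prove that right-moving and left-moving zero modes never coexist, whatever the background. Their number is then the absolute value of an integer obtained from one ordinary differential equation on each wall. This integer can differ from the winding number of the fermion mass, even in sign. An axion string with $N\ge2$ walls carries exactly one zero mode at every Yukawa coupling. A string bounding one sine-Gordon wall carries one if and only if the fermion is heavier than half the axion, and we extend this threshold in closed form to any complex bulk mass. The previously proposed criterion, that a zero mode exists when the fermion mass vanishes somewhere, is in general neither sufficient nor necessary.

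## 1 Introduction

Topological solitons can trap massless fermions. This happens on domain walls [1] and on vortex strings [2], and it makes the axion string a chiral superconductor [3–5]. Once the axion becomes massive, $N$ domain walls attach to each string [6]. It is then natural to ask whether the massless fermion survives.

Eto and Suzuki [7] studied this question for a Dirac fermion with position-dependent mass $m=h\varphi-\mu$. Here $\varphi$ is the complex scalar field, $h>0$ a Yukawa coupling and $\mu$ a bulk mass. They found the zero mode $e^{-U}$ whenever $m$, viewed as a planar vector field, equals $\nabla U$. This covers the axisymmetric string, for which see also [8], and the BPS wall junctions. Axion composites with $N\ge1$ are not curl-free, and for them the evidence was numerical. It suggested that a zero mode exists exactly when $m$ vanishes somewhere. The number of zero modes was left open in all cases.

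The usual counting tool is Weinberg's index theorem [9], which equates the number of right-movers minus left-movers with the winding number of $m$. It is often applied to string-wall systems, for instance in [10]. However, an index does not exclude additional pairs, and the theorem assumes that $m$ varies slowly at infinity, which fails on a wall. Exact counts are known for rotationally symmetric vortices [2] and for certain homogeneous polynomial masses [11].

That walls affect the index has been recognized in other settings. Gaiotto, Moore and Witten proposed a formula in terms of eta invariants for Landau–Ginzburg wall junctions [12], and junctions in superconductors were studied in [13,14]. It is also known that a fermion level can cross zero as a one-dimensional soliton is made thinner [15], and Loginov located this crossing for the sine-Gordon kink [16]. Our evaluation of the index follows these ideas. What we add is a vanishing theorem that turns the index into an exact count, and the resulting phase diagrams of the axion composites.

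The main results are the following.

- For any bounded $m$, zero modes of opposite chirality never coexist.
- On any composite with massive vacua, the numbers of right- and left-movers are given by Eq. (3.8). Equation (3.9) covers the thresholds, where a wall itself is gapless.
- For $\mu=0$ and $N\ge2$ the axion composite has exactly one zero mode, for every $h$.
- For a string bounding one sine-Gordon wall, with vacuum $\varphi=v$ and axion mass $m_a$, a zero mode exists if and only if $2(h^2v^2-|\mu|^2)>m_a|hv-\mu|$.
- For the $N=2$ example of [7], the critical real bulk mass lies between 8% and 13% below the value given there.

In Sec. 2 we specify the backgrounds. In Sec. 3 we prove the counting formula and apply it to axion and BPS composites. Sec. 4 treats the bulk mass, and Sec. 5 the supercurrent. We conclude in Sec. 6.

## 2 Composite solitons of strings and walls

All backgrounds are independent of $x^0$ and $x^3$, and we write $z=x+iy$ for the transverse coordinate. As in [7], the scalar field is prescribed. For $N=1$ this means that we neglect the acceleration of the string by its wall.

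### 2.1 Axion composites

The scalar potential is $\frac\lambda4(|\varphi|^2-v^2)^2+\eta(\varphi^N+\bar\varphi^N)$, and we set $\alpha=\eta v^{N-4}/\lambda$. Going counterclockwise around the string, one crosses $N$ walls and $\varphi$ circles the origin once. For $N\ge2$ we consider elementary walls, which stay in the wedge of the $\varphi$ plane between two adjacent vacua.

Let $s$ be the coordinate across a wall. For $N=2$ the composite requires $0<\alpha<1/12$, and its two walls are [17]

$$\varphi=\pm v\,(b\,\mathrm{sech}\,\kappa s+ia\tanh\kappa s),\qquad a=\sqrt{1+4\alpha},\quad b=\sqrt{1-12\alpha},\quad \kappa=2\sqrt{\alpha\lambda}\,v. \tag{2.1}$$

For any $N$, the limit of a heavy radial mode gives sine-Gordon walls. With one vacuum rotated to $\varphi=v$, these are

$$\varphi=v\,e^{i\zeta(s)+2\pi ij/N},\qquad \zeta(s)=\frac4N\arctan e^{m_as}. \tag{2.2}$$

### 2.2 BPS composites

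In the BPS networks of [18], the vacua span a convex polygon in the $\varphi$ plane. The external walls run along its edges. We regard parallel external walls pointing in the same direction as a single wall.

### 2.3 General composites

For each direction $\theta$, introduce coordinates by $z=e^{i\theta}(t+is)$. We call a bounded measurable function $m$ a *composite* if for each $\theta$ there is a continuous profile $m_\theta(s)$ with

$$m\big(e^{i\theta}(t+is)\big)-m_\theta(s)\to0\qquad\text{as } t\to\infty,\ s/t\to0. \tag{2.3}$$

We require the profile to be a constant $M(\theta)$, except in finitely many wall directions $\theta_j$. The vacuum mass $M$ is $C^1$ on each closed sector between walls, and $M_0=\inf|M|>0$. For the wall profile $m_j=m_{\theta_j}$, the difference $m_j(s)-M(\theta_j\pm0)$ tends to zero and is integrable as $s\to\pm\infty$. Nothing else is assumed about the interior, which may contain any number of strings and finite walls.

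Only for statements made exactly at a threshold do we assume more. There we take $M$ constant in each sector and

$$|m-m_j(s)|\le Ce^{-ct}\quad\text{in a cone around each wall.} \tag{2.4}$$

Here and below $C$ and $c$ denote positive constants.

## 3 Fermion zero modes

### 3.1 The Dirac equations

The fermion Lagrangian is $i\bar\psi\gamma^\mu\partial_\mu\psi-\bar\psi(\mathrm{Re}\,m+i\gamma_5\,\mathrm{Im}\,m)\psi$. Its right-moving and left-moving massless modes are the $L^2$ kernels of $Q$ and $Q^\dagger$ respectively [7], where

$$Q=\begin{pmatrix}2i\partial&\bar m\\ m&-2i\bar\partial\end{pmatrix},\qquad 2\bar\partial=\partial_x+i\partial_y .$$

We denote their complex dimensions by $n_R$ and $n_L$.

Define the real-linear operator $Lw=2\bar\partial w+m\bar w$. Then $Q(\bar w,iw)=(i\overline{Lw},Lw)$, and every two-component function is uniquely of the form $(\bar w_1,iw_1)+i(\bar w_2,iw_2)$. Thus $Q$ is the complexification of $L$, and $Q^\dagger$ is that of its adjoint for the product $\mathrm{Re}\int\bar fg$. It follows that $n_R$ and $n_L$ are the real dimensions of the spaces of $L^2$ solutions of

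$$2\bar\partial w+m\bar w=0\qquad\text{and}\qquad 2\bar\partial\tilde w-\bar m\,\overline{\tilde w}=0 . \tag{3.1}$$

The second equation says that $\overline{\tilde w}$ lies in the kernel of the adjoint of $L$.

By elliptic regularity, solutions lie in $W^{1,p}_{\rm loc}$ for all finite $p$. By the similarity principle [19], each is locally a holomorphic function times a continuous nonvanishing function. In particular, a nontrivial solution has isolated zeros.

### 3.2 Opposite chiralities never coexist

In this subsection $m$ is any locally bounded function. We prove the following statement.

*If $w$ and $\tilde w$ solve Eq. (3.1) and $w\tilde w$ is integrable on the plane, then $w\equiv0$ or $\tilde w\equiv0$. In particular, $n_Rn_L=0$.*

Put $P=w\tilde w=P_1+iP_2$. Equation (3.1) gives

$$2\bar\partial P=\bar m\,w\,\overline{\tilde w}-m\,\bar w\,\tilde w .$$

The right side is purely imaginary, and its modulus is at most $2|m||P|$. The real part of the equation reads $\partial_xP_1=\partial_yP_2$. Hence there is a real function $\Psi\in W^{2,p}_{\rm loc}$ with $\nabla\Psi=(P_2,P_1)$. The imaginary part then gives

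$$|\Delta\Psi|\le2|m|\,|\nabla\Psi| .$$

Therefore $\Delta\Psi=\vec\beta\cdot\nabla\Psi$ for a locally bounded vector field $\vec\beta$. Solutions of such an equation attain their maximum and minimum over a disk on its boundary [20, Theorem 9.1]. Consequently

$$\max_{|z|\le R}\Psi-\min_{|z|\le R}\Psi\le\oint_{|z|=R}|P|\,|dz| . \tag{3.2}$$

Since $P$ is integrable, the right side tends to zero along a sequence $R\to\infty$. So $\Psi$ is constant and $P\equiv0$. As nontrivial solutions have isolated zeros, one of the two factors vanishes identically.

The existence of $\Psi$ is Green's identity for generalized analytic functions [19]. On compact surfaces, vanishing theorems for such operators follow from counting zeros [21]. That method would require control of the phase of $w$ at infinity, which Eq. (3.2) avoids.

### 3.3 Phase locking on a wall

In the direction $\theta$, set $w=e^{-i\theta/2}u$. At large distance $L$ becomes, up to a constant phase,

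$$\partial_t+\mathcal A_\theta,\qquad \mathcal A_\theta u=iu'+m_\theta(s)\,\bar u .$$

The operator $\mathcal A_\theta$ is self-adjoint on the real Hilbert space $L^2(\mathbb R,\mathbb C)$. For a constant profile its square is $-\partial_s^2+|M|^2$. By Weyl's theorem, the spectrum of a wall is therefore discrete in $(-M_0,M_0)$. We call a wall *critical* if $0$ is an eigenvalue.

Let $|E|<M_0$ and write $u=e^{r+i\gamma/2+i\pi/4}$. The equation $\mathcal A_ju=Eu$ for the $j$th wall becomes

$$\gamma'=2\,\mathrm{Im}(m_je^{-i\gamma})-2E,\qquad r'=\mathrm{Re}(m_je^{-i\gamma}). \tag{3.3}$$

The first equation is Adler's equation for an oscillator locking to an external phase [22]. In a vacuum it has the attracting fixed point

$$\Gamma=\arg M-\arcsin(E/|M|),$$

at which $r'=\sqrt{|M|^2-E^2}$. It also has the repelling fixed point $\arg M+\pi+\arcsin(E/|M|)$, at which $r'$ has the opposite sign.

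By Levinson's theorem [23], there is one solution decaying at $-\infty$ and one decaying at $+\infty$, up to real factors. They depend continuously on $E$, on the vacuum masses, and on the $L^1$ deviation of $m_j$ from a step. The phase $\gamma_j$ of the first starts at the attracting point. The phase $\gamma_j^+$ of the second ends at the repelling point. Modulo $2\pi$, every solution other than $\gamma_j^+$ ends at the attracting point. We define

$$\Theta_j(E)=\gamma_j(+\infty)-\gamma_j(-\infty).$$

The number $E$ is an eigenvalue exactly when $\gamma_j=\gamma_j^+$ modulo $2\pi$, and it is then simple. Since solutions cannot cross, $\Theta_j$ varies continuously away from eigenvalues. By the comparison principle for Eq. (3.3), $\gamma_j(0)$ strictly decreases with $E$ and $\gamma_j^+(0)$ strictly increases. Hence $\Theta_j$ drops by $2\pi$ when $E$ passes upward through an eigenvalue. For a critical wall, $\Theta_j(0^\pm)=\Theta_j(0)\mp\pi$.

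Under a change of the profile, an eigenvalue with normalized eigenfunction $u$ moves by

$$\delta E=\langle u,\delta\mathcal A\,u\rangle=\int\mathrm{Im}(\delta m_j\,e^{-i\gamma})\,|u|^2ds . \tag{3.4}$$

If it crosses zero upward, $\Theta_j(0)$ increases by $2\pi$.

When $E$ is not an eigenvalue of any wall, the phases $e^{i\gamma_j}$ on the walls and $e^{i\Gamma}$ in the sectors join into a closed loop. Its winding number is

$$\nu(E)=\frac1{2\pi}\Big(\sum_j\Theta_j(E)+\sum_{\rm sectors}\int d\Gamma\Big). \tag{3.5}$$

This integer drops by one at each eigenvalue of each wall and is constant in between.

### 3.4 The number of zero modes

*Let $m$ be a composite, and let $|E|<M_0$ not be an eigenvalue of any wall. Then the solutions of Eq. (3.1) satisfy*

$$\dim_{\mathbb R}\{w:\ e^{E|z|}w\in L^2\}=\max(\nu(E),0), \tag{3.6}$$

$$\dim_{\mathbb R}\{\tilde w:\ e^{-E|z|}\tilde w\in L^2\}=\max(-\nu(E),0). \tag{3.7}$$

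*If no wall is critical, then with $\nu=\nu(0)$,*

$$\boxed{\,n_R=\max(\nu,0),\qquad n_L=\max(-\nu,0).\,} \tag{3.8}$$

*If some walls are critical and Eq. (2.4) holds, then*

$$n_R=\max(\nu(0^+),0),\qquad n_L=\max(-\nu(0^-),0). \tag{3.9}$$

To prove this, consider $L_E=e^{E|z|}Le^{-E|z|}=L-Ez/|z|$ as a map $H^1\to L^2$. The two spaces in Eqs. (3.6) and (3.7) are isomorphic to the kernels of $L_E$ and of its adjoint. The weights cancel in $w\tilde w$, so by Sec. 3.2 one of these spaces is trivial. It remains to show that $L_E$ is Fredholm with index $\nu(E)$.

**The Fredholm property.** For every $\theta$ the operator $\mathcal A_\theta-E$ is invertible, so

$$\|(\pm\partial_t+\mathcal A_\theta-E)u\|^2=\|\partial_tu\|^2+\|(\mathcal A_\theta-E)u\|^2\ge c_\theta^2\|u\|^2$$

with $c_\theta>0$. By Eq. (2.3), $L_E$ differs from $\partial_t+\mathcal A_\theta-E$ by less than $c_\theta/2$ in the distant part of a narrow cone around $\theta$. Finitely many such cones cover all directions, and an angular partition of unity has gradients of order $1/|z|$. Thus for large $R$,

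$$\|L_Eu\|\ge c\|u\|\qquad\text{if }u\text{ is supported in }|z|>R. \tag{3.10}$$

Together with $\|2\bar\partial u\|=\|\nabla u\|$, this gives $\|u\|_{H^1}\le C(\|L_Eu\|+\|u\|_{L^2(|z|<2R)})$ for all $u$. The adjoint obeys the same estimates, so $L_E$ is Fredholm by Rellich's theorem. We used only Eq. (2.3) and the invertibility of each $\mathcal A_\theta-E$.

**The index.** Choose the branch of $\Gamma(\theta)$ that jumps by $\Theta_j(E)$ at $\theta_j$. Let $\chi_j(\theta)$ be a narrow angular cutoff equal to one near $\theta_j$, and let $s_j$ be the coordinate across the $j$th wall. For $|z|\ge1$ define

$$G=\Gamma(\theta)+\sum_j\chi_j(\theta)\,\big[\gamma_j(s_j)-\gamma_j(\pm\infty)\big],$$

where the sign is that of $s_j$. The jumps cancel, so $G$ is continuous with bounded gradient. Moreover $G-\nu(E)\theta$ is single-valued and bounded.

Now replace $m$ by $m+Ke^{iG}$ in $|z|\ge1$, with $K\ge0$. The wall profile becomes $m_j+Ke^{i\gamma_j}$. The added term drops out of the first equation in (3.3), so the same $\gamma_j$ still solves it, while $r'$ increases by $K$. The corresponding $u$ still decays at $-\infty$ and grows at $+\infty$. An eigenfunction would have zero Wronskian with $u$ and hence be proportional to it, so there is none. In the vacua,

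$$|M+Ke^{i\Gamma}|^2=E^2+\big(\sqrt{|M|^2-E^2}+K\big)^2>E^2 .$$

The operator therefore stays Fredholm for all $K\ge0$, and its index does not change.

For large $K$, consider the family

$$u\mapsto2\bar\partial u+Kg_\tau\bar u+\tau\Big(m\bar u-E\frac z{|z|}u\Big),\qquad g_\tau=e^{i\tau G+i(1-\tau)\nu(E)\theta},\quad0\le\tau\le1 .$$

The coefficients in $|z|<1$ are a compact perturbation and do not matter. For $u$ supported in $|z|>1$, integration by parts gives

$$\mathrm{Re}\int\bar g_\tau u\,(2\bar\partial u+Kg_\tau\bar u)=K\|u\|^2-\mathrm{Re}\int(\bar\partial\bar g_\tau)u^2\ge(K-C)\|u\|^2 ,$$

and similarly for the adjoint. Hence Eq. (3.10) holds along the whole family once $K$ is large. At $\tau=0$ we reach a rotationally symmetric vortex of winding number $\nu(E)$, whose index is $\nu(E)$ [2,9]. This proves Eqs. (3.6)–(3.8).

**Critical walls.** We show that under Eq. (2.4) every $L^2$ solution $w$ decays exponentially. The same then holds for $\tilde w$, which solves the equation with mass $-\bar m$. Equation (3.9) follows by using Eq. (3.6) at small $E>0$ and Eq. (3.7) at small $E<0$.

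Let $d$ be the distance to the wall rays. In a given sector, choose $d_0$ such that $|m-M|<M_0/4$ for $d>d_0$. Take a cutoff $\chi$ in this sector that vanishes for $d<d_0$ and equals one for $d>d_0+1$. Put $F=\min(M_0d/4,n)$. Applying $\|2\bar\partial u+M\bar u\|\ge M_0\|u\|$ to $u=e^F\chi w$ yields

$$\tfrac12M_0\|e^F\chi w\|\le\big\|e^F|\nabla\chi|\,w\big\|\le C\|w\| .$$

Letting $n\to\infty$, we find $e^{M_0d/4}w\in L^2$.

Next let $u$ be $w$ cut off to a cone around the $j$th wall. Then $(\partial_t+\mathcal A_j)u=f$, and $e^{ct}f\in L^2$ by the last estimate and Eq. (2.4). The component of $u$ in $\ker\mathcal A_j$ equals $-\int_t^\infty$ of the corresponding component of $f$. On the orthogonal complement $\mathcal A_j$ has a gap, so there $u$ is the convolution of $f$ with a Green function bounded by $e^{-c|t|}$. Both components decay exponentially in $t$, which completes the proof.

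### 3.5 Locked and slipping walls

We now evaluate $\Theta=\Theta_j(0)$ in four situations.

**(a) A wall in a half-plane.** Suppose that $\mathrm{Re}(e^{-i\beta}m_j)\ge0$ and that it is not identically zero. At $E=0$ we have $(u^2)'=2im_j|u|^2$, so a critical wall would obey $\int m_j|u|^2ds=0$. This is impossible, both for $m_j$ and for $m_j+Ke^{i\beta}$ with $K>0$. For $K>0$, Eq. (3.3) keeps $\gamma$ in the interval $|\gamma-\beta|<\pi/2$. Letting $K\to0$, we obtain

$$\Theta=\arg m_j(+\infty)-\arg m_j(-\infty),$$

with both arguments taken in $[\beta-\pi/2,\beta+\pi/2]$.

In the remaining cases, let $m_j=|m_j|e^{i\xi}$ be nowhere zero and proportional to $h$, with $\xi'$ continuous and bounded. Let $\Delta$ be the total change of $\xi$. The lag $\ell=\xi-\gamma_j$ obeys

$$\ell'=\xi'-2|m_j|\sin\ell,\qquad\ell(-\infty)=0,\qquad\Theta=\Delta-\ell(+\infty). \tag{3.11}$$

**(b) Strong coupling.** If $2|m_j|>|\xi'|$ everywhere, then $|\ell|$ never reaches $\pi/2$. The phase stays locked, and $\Theta=\Delta$. This holds for all large $h$.

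**(c) Weak coupling.** In the variable $hs$, the rescaled profile $m_j/h$ differs from a step by $O(h)$ in $L^1$. For a step, $\gamma_j(0)=\arg m_j(-\infty)$ and $\gamma_j^+(0)=\arg m_j(+\infty)+\pi$. So if $\Delta$ is not an odd multiple of $\pi$, then for small $h$ the angle $\Theta$ is $\Delta$ reduced modulo $2\pi$ to $(-\pi,\pi)$.

**(d) Monotone phase.** Let $\xi'\ge0$. If $\Delta\le\pi$, then (a) gives $\Theta=\Delta$ for all $h$. If $\pi<\Delta\le2\pi$, there is a unique critical coupling $h_c\in(0,\infty)$, and

$$\Theta=\Delta\quad(h>h_c),\qquad\Theta=\Delta-2\pi\quad(h<h_c). \tag{3.12}$$

To see this, note that $\ell\ge0$ and that $\ell$ can cross multiples of $\pi$ only upward. Raising $\ell$ from $0$ to $\pi$ uses more than $\pi$ of the increase of $\xi$. Raising it from $2\pi$ to $3\pi$ would use at least another $\pi$. A critical wall therefore has $\ell(+\infty)=\pi$. Since $\ell'>0$ for $\pi<\ell<2\pi$, it also has $0\le\ell\le\pi$ throughout. Equation (3.4) then gives

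$$h\,\frac{dE}{dh}=\int|m_j|\sin\ell\,|u|^2ds>0 .$$

Every crossing thus raises $\Theta$ by $2\pi$. By (b) and (c), there is exactly one.

### 3.6 Axion string-wall composites

In this subsection $\mu=0$.

**$N\ge2$.** Each wall lies in a wedge of opening $2\pi/N\le\pi$, and for $N=2$ it leaves the boundary line because $b>0$. By (a), $\Theta_j=2\pi/N$, so that $\nu=1$. Hence *there is exactly one right-moving zero mode and no left-moving one, for every $h>0$.* This proves the existence of the modes found numerically in [7], and shows that there are no others.

**$N=1$.** Here $\Delta=2\pi$. By (b) and (c), there is one zero mode at large $h$ and none at small $h$, although $m$ vanishes in the string core. If the phase of the wall is monotone, there is a single threshold.

For the wall (2.2) we have $\zeta'=2m_a\sin(\zeta/2)$. Thus $\gamma=\zeta/2$ solves Eq. (3.3) at $E=0$ when $hv=m_a/2$. It runs from the attracting point to the repelling point, and is the wall zero mode of [16]. At this coupling $\nu(0^+)=0$ and $\nu(0^-)=1$. Therefore $n_L=0$ for all $h$, and

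$$n_R=\begin{cases}1&hv>m_a/2,\\0&hv\le m_a/2.\end{cases} \tag{3.13}$$

The string loses its massless fermion exactly when the axion becomes heavy enough to decay into a fermion pair.

**Higher Peccei–Quinn charge.** Suppose that far from the core $m=m_f(\varphi/v)^q$, with $q$ a positive integer and walls given by Eq. (2.2). Put $\sigma=q/N$ and $\varepsilon=m_f/m_a$, and use units $m_a=1$. Equation (3.11) is solved by $\ell=2\arg(y_1+iy_2)$, where

$$y_1'=\varepsilon y_1-\sigma\,\mathrm{sech}\,s\;y_2,\qquad y_2'=-\varepsilon y_2+\sigma\,\mathrm{sech}\,s\;y_1 .$$

This Zakharov–Shabat system has a bound state with $\varepsilon>0$ exactly when $\varepsilon=\sigma+\frac12-n$ for a positive integer $n$ [24]. The lag vanishes at $\sigma=0$, and the right side of Eq. (3.11) increases with $\sigma$. So each threshold in $\sigma$ adds $2\pi$ to $\ell(+\infty)$. Away from the thresholds,

$$\nu=q-N\cdot\#\Big\{n\ge1:\ n<\frac qN+\frac12-\frac{m_f}{m_a}\Big\}. \tag{3.14}$$

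For example, take $N=3$ and $q=2$. The string has two right-movers for $m_f>m_a/6$, and one *left*-mover for $m_f<m_a/6$. The winding number of the mass is $+2$ in both cases.

### 3.7 BPS string-wall composites

The external walls are straight segments in the $m$ plane. If the origin is inside the polygon, (a) gives $\nu=1$. If it is outside, all walls lie in one half-plane and $\nu=0$.

If the origin is on an edge and is not a vacuum, that wall is critical with constant $\gamma$. The other walls contribute $\pi$ in total, so $\nu(0^+)=0$ and $\nu(0^-)=1$, and there is no normalizable mode.

Thus the analytic solution of [7] is the only normalizable zero mode, for networks of any complexity.

## 4 Effects of a fermion bulk mass

### 4.1 Convex wall trajectories

Write $m=h(\varphi-p)$ with $p=\mu/h$. Suppose that the walls trace a strictly convex closed curve $\mathcal C$ in the $\varphi$ plane, once and counterclockwise, with bounded continuous velocity. This is the case for Eqs. (2.1) and (2.2). Let $\Pi$ be the convex hull of the vacua, and assume that $p$ is not a vacuum. Then $n_L=0$, and there are three regions.

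1. *If $p\in\Pi$, then $n_R=1$ for all $h$.* Each wall subtends an angle at most $\pi$ at $p$, so (d) gives $\nu=1$.
2. *If $p$ is on or outside $\mathcal C$, then $n_R=0$ for all $h$.* All walls lie in one half-plane through $p$. By (a), none is critical and the $\Theta_j$ sum to zero.
3. *If $p$ is inside $\mathcal C$ but not in $\Pi$, there is a unique $h_c(p)\in(0,\infty)$ such that $n_R=1$ for $h>h_c(p)$ and $n_R=0$ for $h\le h_c(p)$.* Exactly one wall subtends more than $\pi$, and Eqs. (3.12) and (3.9) apply.

As $h$ increases, the set of $p$ with a zero mode grows from $\Pi$ to the interior of $\mathcal C$. The small-$h$ limit is the analogue of the known rule for thin Josephson junctions [14].

For continuous $\varphi$, the mass has a zero whenever $p$ is inside $\mathcal C$. However, at any fixed $h$, the value $\nu=0$ found on $\mathcal C$ persists in a neighborhood of each non-vacuum point of $\mathcal C$. So at every finite coupling there are bulk masses for which $m$ vanishes somewhere and no zero mode exists. For BPS walls $\mathcal C$ is the boundary of $\Pi$ and the third region is absent. This explains why the criterion of [7] works for them.

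### 4.2 $N=1$: the phase boundary in closed form

Take the wall (2.2), and put $k=\mu/hv$ with $|k|<1$. Then

$$m_1e^{-i\zeta/2}=hv\Big[(1-k)\cos\frac\zeta2+i(1+k)\sin\frac\zeta2\Big].$$

For $\gamma=\zeta/2+\arg(1-k)$ this gives

$$2\,\mathrm{Im}(m_1e^{-i\gamma})=2hv\,\frac{1-|k|^2}{|1-k|}\,\sin\frac\zeta2,\qquad\gamma'=m_a\sin\frac\zeta2 .$$

When the two coefficients agree, $\gamma$ solves Eq. (3.3) at $E=0$ and joins the attracting point to the repelling point. By the uniqueness in Sec. 4.1, this determines $h_c$. Hence, for every complex $\mu\ne hv$, *the composite has a zero mode if and only if*

$$\boxed{\,2\,(h^2v^2-|\mu|^2)>m_a\,|hv-\mu|\,} \tag{4.1}$$

*and this mode is unique.* As $m_a\to0$ we recover the condition $|\mu|<hv$ for a string without walls [7,8]. For $hv\le m_a/4$, no such $\mu$ gives a zero mode.

### 4.3 $N=2$: bounds on the critical mass

For the walls (2.1), the curve $\mathcal C$ is an ellipse. Along the real axis, Ref. [7] placed the transition on this ellipse, at $\mu=hvb$.

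Let $0<\mu<hvb$, so that only the wall with $\mathrm{Re}\,\varphi>0$ can be critical. In units $\kappa=1$, its profile is $B\,\mathrm{sech}\,s-\mu+iA\tanh s$, where $A=hva/\kappa$ and $B=hvb/\kappa$. Define $\omega\in(0,\pi/2)$ by $\tan\omega=\mu/A$, which is less than $b/a$.

Suppose the wall is critical. By (d) we have $0\le\ell\le\pi$, so $\gamma$ increases monotonically from $-\pi/2-\omega$ to $-\pi/2+\omega$. In particular $\sin\gamma<0$, and Eq. (3.4) gives $dE/d\mu=\int\sin\gamma\,|u|^2ds<0$. Since $\nu=1$ at $\mu=0$ and $\nu=0$ at $\mu=hvb$, there is exactly one critical value $\mu_c$.

At $\mu_c$, write $\gamma=-\pi/2+2\arctan T$. Then $|T|\le\tan(\omega/2)<T_0$, where $T_0=b/(a+\sqrt{a^2+b^2})$. Equation (3.3) becomes

$$\big(T\,\mathrm{sech}^{2A}s\big)'=(B\,\mathrm{sech}\,s-\mu_c)\,(1-T^2)\,\mathrm{sech}^{2A}s .$$

Integrating over the line shows that $1-\mu_c/B$ is the average of $1-\mathrm{sech}\,s$ with weight $(1-T^2)\,\mathrm{sech}^{2A}s$. Using $1-T_0^2\le1-T^2\le1$ and restoring units, we obtain

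$$(1-T_0^2)\,(1-R)\le1-\frac{\mu_c}{hvb}\le\frac{1-R}{1-T_0^2},\qquad R(A)=\frac{\int\mathrm{sech}^{2A+1}s\,ds}{\int\mathrm{sech}^{2A}s\,ds}. \tag{4.2}$$

The parameters of [7] are $\alpha=1/20$ and $h=\sqrt\lambda$. They give $A=\sqrt6$ and $T_0=2-\sqrt3$. The function $R$ is increasing, since its derivative is twice the covariance of $\mathrm{sech}\,s$ and $\log\mathrm{sech}\,s$. Thus

$$R(2)=\frac{9\pi}{32}<R(\sqrt6)<R(5/2)=\frac{128}{45\pi},$$

and Eq. (4.2) yields

$$0.87<\frac{\mu_c}{hvb}<0.92 . \tag{4.3}$$

For $\mu_c<\mu\le hvb$, the operator $L$ is invertible on the infinite plane. Ref. [7] reported a slight lifting of the lowest eigenvalue below $hvb$ and attributed it to the finite box. In this interval a lifting is present at infinite volume as well.

### 4.4 A zero mode without a zero of the mass

A zero of $m$ is not necessary either. With $\zeta=4\arctan e^y$, consider the prescribed mass and the function

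$$m=\tfrac12e^{i\zeta}+\tfrac i4\tanh x\;e^{i\zeta/2},\qquad w=\frac{e^{i(\zeta+\pi)/4}}{(\cosh x)^{1/4}(\cosh y)^{1/2}} . \tag{4.4}$$

Here $|m|\ge1/4$ everywhere. Using $e^{i\zeta/2}=-\tanh y+i\,\mathrm{sech}\,y$, we find

$$\frac{m\bar w}{w}=\tfrac14\tanh x+\tfrac i2\tanh y+\tfrac12\,\mathrm{sech}\,y=-\frac{2\bar\partial w}{w}.$$

So $w$ is a normalizable zero mode, although the background contains no vortex.

## 5 Supercurrent and anomaly inflow

Assume that no wall is critical, and give the fermion electric charge $e$. In an electric field $\mathcal E$ along the string, each zero mode builds up current at the rate $e^2\mathcal E/2\pi$ [3]. The total rate is therefore $|\nu|e^2\mathcal E/2\pi$. For $\nu=1$ the current density is proportional to $|w|^2$, and we can say three exact things about it.

First, its decay rate follows from Eq. (3.6). Let $E_*$ be the lowest positive eigenvalue of the walls, or $M_0$ if there is none below $M_0$. Then $e^{E|z|}w$ is square integrable for $E<E_*$, and it is not for $E_*<E<M_0$. Near the threshold (3.13), the wall state has $|u|^2\propto\mathrm{sech}\,m_as$, and Eq. (3.4) gives

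$$E_*\simeq\frac2\pi\Big(hv-\frac{m_a}2\Big).$$

The current thus spreads along the wall over a diverging length before it disappears.

Second, we can integrate the identity $\bar\partial(w^2)=-m|w|^2$, which is also used in [11]. This gives

$$\frac{\int\varphi\,|w|^2}{\int|w|^2}=\frac\mu h .$$

The fermion mass vanishes on average in the zero mode, even when it vanishes at no point.

Third, the current density is positive everywhere. If $w(z_0)=0$, then $w/(z-z_0)$ would be a normalizable zero mode for the mass $m\,\overline{(z-z_0)}/(z-z_0)$. This composite has the same $\Theta_j$ and has $\nu=-1$, which contradicts Eq. (3.8).

Charge conservation requires an inflow proportional to $\nu$. The Goldstone–Wilczek current [4,25] used in [7] instead gives an inflow proportional to the winding number of $m$. That current is the leading term of a derivative expansion. By (b), the two integers can differ only if $|\xi'|\ge2|m|$ somewhere on a wall, where the expansion does not apply. We have not computed the wall current in that regime.

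## 6 Summary and discussion

We have counted the normalizable massless fermions on straight string-wall composites with massive vacua. All of them have the same chirality, and their number is fixed by the locked phase of Eq. (3.3). This proves existence and uniqueness for the axion composites with $N\ge2$ and $\mu=0$, and uniqueness for the BPS networks.

When a wall turns the phase of the mass monotonically by more than $\pi$, a light fermion fails to follow it and the count changes. This leads to the thresholds (3.13), (3.14), (4.1) and (4.3). A heavy KSVZ fermion is far above the threshold (3.13). The effect matters for fermions whose mass is comparable to, or below, that of an axion-like particle.

Several questions remain. We excluded massless vacua, where the wall analysis does not apply, although Sec. 3.2 does. We also set the transverse electromagnetic field to zero and considered a single Dirac fermion, so that the problem reduces to one equation for $w$. Finally, the $N=1$ string accelerates, and it would be interesting to see how this motion modifies Eq. (4.1).
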